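\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
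\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewenvironment{proof}{\par\noindent{\bf Proof:} }{\ $\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Orbifold resolutions of symplectic quotient singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.15\linewidth}
\begin{minipage}[t]{0.72\linewidth}
Let $G\subset Sp(V)$ be an irreducible symplectic reflection group,
$\dim V\geq 6$. We determine when the minimal models of $V/G$ are
orbifolds. This happens for symmetric groups, for wreath products, for
one further series in dimension $6$, and in no other case. The
$G$-Hilbert scheme is crepant only for symmetric groups. The main tool
is a formula for the dimensions of the simple modules of a symplectic
reflection algebra at an orbifold point.
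\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Smooth and orbifold resolutions}

Let $V$ be a complex symplectic vector space and $G\subset Sp(V)$ a
finite group. An element of $G$ is a {\bf symplectic reflection} if its
fixed space has codimension $2$. Verbitsky \cite{V} proved that $V/G$
can have a symplectic resolution only if $G$ is generated by such
elements.

\begin{example}
Let $K\subset SL_2(\C)$ be finite, and $S$ the minimal resolution of
$\C^2/K$. Then $\Hilb^n(S)$ is a symplectic resolution of
$\C^{2n}/(K\wr S_n)$.
\end{example}

Few other examples exist. In dimension at least $6$, the only
irreducible groups with a projective symplectic resolution are the
symmetric groups and the wreath products. This is the combined result
of \cite{EG,Go,GK,B1,BS,BST1,BST2}.

Verbitsky expected smooth resolutions to be too much to ask for. Guided
by the Weyl group of $G_2$, he proposed to allow quotient singularities
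in codimension at least $4$. We call a projective crepant partial
resolution of this kind an {\bf orbifold resolution}. He conjectured
that the $G$-Hilbert scheme always provides one
(\cite{V}, Conjecture 1.7\,(i)). This is true for subgroups of
$SL_2(\C)$ by \cite{IN}, and for symmetric groups by Haiman's $n!$
theorem \cite{Ha}.

By \cite{BCHM}, the variety $V/G$ always has a minimal model, that is,
a $\Q$-factorial terminalization. The problem is therefore to decide
when the minimal model is an orbifold. The same local problem arises
whenever one builds compact hyperk\"ahler orbifolds from finite
quotients (\cite{Me}, \cite{BGMM}). It is known that the answer can be
negative: dihedral groups lead to isolated symplectic singularities
with trivial local fundamental group \cite{BBF}.

\subsection{Orbifold resolutions and symplectic reflection algebras}

For $[K,K]\subset H\subset K\subset SL_2(\C)$, put
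\[
G_n(K,H)=\{(k_1,\dots,k_n)\in K^n\mid k_1\cdots k_n\in H\}\rtimes S_n .
\]
A symplectic reflection group is {\bf irreducible} if $V$ has no
proper non-zero invariant symplectic subspace.

\begin{theorem}\label{intro-main}
Let $G\subset Sp(V)$ be an irreducible symplectic reflection group,
$\dim V=2n\geq 6$. Then $V/G$ has an orbifold resolution if and only
if $G$ is $S_{n+1}$, or $K\wr S_n$, or $G_3(K,H)$ with $K/H$ of
exponent $2$. The $G$-Hilbert scheme is an orbifold resolution only
for $G=S_{n+1}$.
\end{theorem}

\begin{proof}
See Theorem \ref{main} and Corollary \ref{ghilb}, which also treat
reducible groups and groups not generated by reflections.
\end{proof}

Thus, from dimension $8$ on, allowing orbifold singularities adds no
irreducible reflection group to the list.

The smooth classification rests on a criterion of Etingof and Ginzburg
\cite{EG}: at a smooth point of the generalized Calogero--Moser space,
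the simple module of the symplectic reflection algebra has dimension
$|G|$. A smaller module shows that a point is singular, but does not
tell what the singularity is. We extend the criterion to orbifolds.

\begin{theorem}
Let $G$ be an irreducible symplectic reflection group such that $V/G$
has an orbifold resolution. Let $x$ be a point of the generic
Calogero--Moser space, with local group $\Gamma$. Then the simple
modules at $x$ are indexed by the irreducible representations $\rho$
of $\Gamma$, and
\[
\frac{\dim L_\rho}{|G|}=\frac{\dim\rho}{|\Gamma|}.
\]
The module containing a $G$-invariant vector corresponds to the trivial
$\rho$.
\end{theorem}

\begin{proof}
See Theorem \ref{dim}.
\end{proof}

So the simple module with an invariant vector must be a smallest one
at its point. That module is easy to bound from below, and we obtain
contradictions by constructing smaller modules.

\begin{remark}
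We do not complete the classification in dimension $4$. There we treat
only the dihedral groups: $I_2(m)$, $m\geq3$, has an orbifold
resolution exactly for $m=3,4,6$ (Proposition \ref{dihedral}). We also
consider projective resolutions only.
\end{remark}

\begin{question}
Which symplectic reflection groups in $Sp_4(\C)$ have an orbifold
resolution?
\end{question}

\subsection{Contents}

\begin{itemize}
\item Section \ref{s2} describes orbifold resolutions locally and
recalls their deformation theory.
\item Section \ref{s3} states the classification, constructs the
resolutions, and derives the result on $G$-Hilbert schemes.
\item Section \ref{s4} proves the dimension formula.
\item Section \ref{s5} applies it to the dihedral groups and to seven
other groups, and reduces every remaining case to these.
\end{itemize}

\section{Orbifold resolutions}\label{s2}

From now on, ``reflection'' means symplectic reflection. A complex
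reflection group $G\subset GL(\h)$ acts on $V=\h\oplus\h^*$.

\begin{definition}
A {\bf symplectic orbifold} is a quasi-projective variety $Z$ with
quotient singularities and a symplectic form on its smooth locus.
\'Etale locally at $z$ it is $T/G_z$, where $G_z\subset Sp(T)$ is the
{\bf local group}. An {\bf orbifold resolution} of $Z$ is a projective
crepant birational morphism $Y\to Z$ from a symplectic orbifold whose
local groups contain no reflections.
\end{definition}

By Ito and Reid \cite{IR}, crepant divisors over $T/G_z$ correspond to
conjugacy classes of elements of age one, and these elements are the
reflections. So the last condition says that $Y$ is terminal. An
orbifold resolution is the same as a minimal model with quotient
singularities.

A {\bf weight} $a$ assigns a positive integer $a_E$ to each crepant
divisor $E$ over $Z$. Let $\cA_m\subset\cO_Z$ consist of the functions
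vanishing to order at least $ma_E$ along every $E$. We put
$Z(a)=\operatorname{Proj}\bigoplus_m\cA_m$ when this algebra is
finitely generated. For $Z=V/G$, a weight is a class function on the
reflections. It induces weights for the stabilizers of vectors (the
{\bf parabolic subgroups}) by restriction.

\begin{lemma}\label{local}
Every orbifold resolution of $Z$ has the form $Z(a)$. A weight $a$
defines an orbifold resolution if and only if the induced weight
defines one for every $T/G_z$. Here $T$ may be replaced by
$T/T^{G_z}$.
\end{lemma}

\begin{proof}
Let $\pi:Y\to Z$ be an orbifold resolution. Its exceptional divisors
are exactly the crepant divisors over $Z$. As $Z$ is $\Q$-factorial,
there is a $\pi$-ample divisor $-D=-\sum a_EE$, and $a_E>0$ by the
negativity lemma. Then $\pi_*\cO_Y(-mD)=\cA_m$, so $Y=Z(a)$.

The formation of $\cA_m$ commutes with \'etale base change. On $T/G_z$
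these sheaves are invariant under dilations, so it is enough to test
near the origin. This proves the second assertion. For the third, note
that if $W\times\C^k$ has quotient singularities then so has $W$:
restrict an orbifold chart to a general fibre over $\C^k$.
\end{proof}

\begin{lemma}\label{exist}
Suppose that for each $z\in Z$ the subgroup $G_z^0\subset G_z$
generated by reflections is a product of symmetric groups (in their
reflection representations) and subgroups of $SL_2(\C)$. Then $Z$ has
an orbifold resolution to which all automorphisms of $Z$ lift.
\end{lemma}

\begin{proof}
Along a stratum of codimension $2$, take the exceptional divisor of the
transversal minimal resolution which has degree $-2$ on every
exceptional curve. Its coefficients define a canonical weight $a$. The
variety $(T/G_z^0)(a)$ is a product of a vector space, minimal
resolutions, and centred Hilbert schemes of points in $\C^2$. The map
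$T/G_z^0\to T/G_z$ is \'etale outside codimension $4$, so $(T/G_z)(a)$
is the quotient of this product by $G_z/G_z^0$. It is crepant and
contains every crepant divisor, hence it is terminal. Now apply Lemma
\ref{local}.
\end{proof}

Let $\omega$ be the form on $V$. For a reflection $s\in G$, let $P_s$
be the projection onto the image of $1-s$ along $V^s$, and put
$\omega_s(u,v)=\omega(P_su,v)$. Let $\cc$ be the space of class
functions on the reflections. The {\bf symplectic reflection algebra}
$H_{t,c}$ is generated by $V$ and $G$, with the skew group relations and
\begin{equation}\label{rel}
uv-vu=t\,\omega(u,v)+\sum_s c(s)\,\omega_s(u,v)\,s .
\end{equation}
Write $H_c=H_{0,c}$ and $e=|G|^{-1}\sum g$. By \cite{EG},
$\operatorname{gr}H_{t,c}=S(V)\rtimes G$, the algebra $H_c$ is finite
over its centre, the centre is isomorphic to $eH_ce$, and
$H_c=\End_{eH_ce}(H_ce)$. Simple $H_c$-modules have dimension at most
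$|G|$. The {\bf Calogero--Moser space} is
$X_c=\operatorname{Spec}eH_ce$.

\begin{theorem}\label{nam}
Let $Y\to V/G$ be a minimal model. This map is semismall. Moreover,
$Y$ is the central fibre of a family $Y_\cc\to\cc$ with a contracting
$\C^*$-action. The family is locally trivial near each point of $Y$,
and its fibre over a generic $c$ is $X_c$.
\end{theorem}

\begin{proof}
This is due to Namikawa \cite{Na} and Bellamy \cite{B2}. All the
statements are collected in \cite{Lo}, Section 2.2.
\end{proof}

\begin{corollary}\label{same}
All minimal models of $V/G$ have the same analytic singularities as the
generic $X_c$. If one of them is an orbifold, or is smooth, then so are
all the others. $\blacksquare$
\end{corollary}

\section{The classification}\label{s3}

\subsection{The main theorem and the construction of resolutions}

Let $G\subset Sp(V)$ be any finite group. Its reflections generate a
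normal subgroup $G^0=G^1\times\dots\times G^r$. Here
$V=V^{G^0}\oplus V_1\oplus\dots\oplus V_r$, and each
$G^i\subset Sp(V_i)$ is an irreducible reflection group. We call the
$G^i$ the {\bf factors} of $G$.

\begin{theorem}\label{main}
If $V/G$ has an orbifold resolution, then every factor with
$\dim V_i\neq4$ is one of the following:
\begin{description}
\item[(i)] a symmetric group $S_{n+1}\subset Sp_{2n}(\C)$;
\item[(ii)] a wreath product $K\wr S_n$, with $K\neq1$ and $n\geq1$;
\item[(iii)] a group $G_3(K,H)$, with $H\neq 1$ and $K/H$ of exponent $2$.
\end{description}
Conversely, if all factors are on this list and none has dimension $4$,
then $V/G$ has an orbifold resolution.
\end{theorem}

We prove the converse here. The direct statement occupies Sections
\ref{s4} and \ref{s5}.

Let a finite abelian group $A$ act faithfully and symplectically on a
smooth connected symplectic surface $S$. Put
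\[
Z_n(S,A)=S^n\big/\big(\{(a_i)\in A^n\mid a_1\cdots a_n=1\}\rtimes S_n\big).
\]
If $S$ is the minimal resolution of $\C^2/H$, then $Z_n(S,K/H)$ is a
crepant partial resolution of $\C^{2n}/G_n(K,H)$.

\begin{claim}\label{exp2}
If $A=1$, or if $n=3$ and $A$ has exponent $2$, then $Z_n(S,A)$
satisfies the hypothesis of Lemma \ref{exist}.
\end{claim}

\begin{proof}
The case $A=1$ is clear. In the other case, a reflection in a local
group must have the form $(x_i,x_j)\mapsto(ax_j,a^{-1}x_i)$. After
conjugating by $A\wr S_3$, we may assume that coordinates in the same
$A$-orbit are equal. A stabilizer in $A$ embeds in $SL_2(\C)$, so it
has order $m\leq2$. The reflections therefore generate a product of
groups $G(m,m,k)$ with $m\leq 2$ and $k\leq3$. These groups are $1$,
$S_2$, $S_3$, $S_2\times S_2$ and $S_4$.
\end{proof}

So Lemma \ref{exist} gives an orbifold resolution $Y_i$ of $V_i/G^i$
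for each factor on the list. The normalizer of $G^i$ acts on $Y_i$.
This is clear in case (i) and in dimension $2$. For $G_n(K,H)$ with
$n\geq3$ and $H\ne1$, the fixed spaces of reflections form two orbits,
of sizes $n$ and $\binom n2|K|$. Hence the normalizer preserves $H^n$
and acts on $Z_n(S,K/H)$.

It follows that $G/G^0$ acts on $V^{G^0}\times\prod Y_i$. The quotient
is crepant over $V/G$ and contains all crepant divisors. It is
therefore an orbifold resolution. $\blacksquare$

\subsection{The $G$-Hilbert scheme}

Let $\Hilb^GV$ be the closure of the set of free orbits in the Hilbert
scheme of $V$.

\begin{corollary}\label{ghilb}
Suppose that the normalization of $\Hilb^GV$ is crepant over $V/G$.
Then $\Hilb^GV$ is smooth, $G=G^0$, and every factor of dimension at
least $6$ is a symmetric group.
\end{corollary}

\begin{proof}
Put $Y=\Hilb^GV$ and $X=V/G$. A minimal model of $X$ dominates $Y$, so
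$\dim Y\times_XY\leq\dim X$ by semismallness. The theorem of
Bridgeland, King and Reid \cite{BKR} needs only the bound $\dim X+1$,
and says that $Y$ is a crepant resolution. So $G=G^0$ by \cite{V}. We
may assume that $G$ is irreducible. The groups in (iii) have no smooth
resolution (\cite{B1}, \cite{BS}). It remains to exclude $K\wr S_n$
with $K\neq1$ and $n\geq 3$.

Let $S$ be the minimal resolution of $\C^2/K$, and $\Theta$ its
fundamental cycle. The resolutions $Y$ and $\Hilb^nS$ agree in
codimension one. Write their divisor classes as $h-b\delta$, where $h$
comes from $S$ and $2\delta$ is the Hilbert--Chow divisor. By Bellamy
and Craw \cite{BC}, the nef cones of the crepant resolutions are
closures of chambers of a hyperplane arrangement, and $h\cdot\Theta=b$
is one of the hyperplanes.

For a representation $\tau$ of $G$, the tautological bundle
$\mathcal R_\tau$ on $Y$ is globally generated, so its determinant is
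nef. The coefficient $b$ of $\det\mathcal R_\tau$ is the multiplicity
of the eigenvalue $-1$ of a transposition on $\tau$, as one sees at a
general point of the Hilbert--Chow divisor. Thus the sign character of
$S_n$ gives the class $-\delta$.

Now let $\rho\neq1$ be an irreducible representation of $K$, of
dimension $d$. Let $h_\rho$ be the first Chern class of its
tautological bundle on $S$, so that $h_\rho\cdot\Theta=d$. The
representation $\rho^{\boxtimes n}$ gives the class
$d^{n-1}(h_\rho-\frac{d-1}2\delta)$. These two nef classes lie strictly
on opposite sides of the hyperplane, a contradiction.
\end{proof}

In view of \cite{IN} and \cite{Ha}, this settles Conjecture 1.7\,(i) of
\cite{V} for every group with no factor of dimension $4$. It holds
exactly for products of symmetric groups and subgroups of $SL_2(\C)$.

\section{Simple modules at an orbifold point}\label{s4}

In this section $G$ is an irreducible reflection group, $\dim V=2n$,
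and $Y\to V/G$ is an orbifold resolution. The parameter $c$ is generic.
By Corollary \ref{same}, $X_c$ is an orbifold with the same local
groups as $Y$.

\begin{theorem}\label{dim}
Let $x\in X_c$ have local group $\Gamma\subset Sp(T)$. The completion
$\widehat H$ of $H_c$ at $x$ is Morita equivalent to
$\widehat\cO_{T,0}\rtimes\Gamma$. The simple module $L_\rho$ attached
to an irreducible representation $\rho$ of $\Gamma$ has dimension
\[
\dim L_\rho=\frac{|G|}{|\Gamma|}\dim\rho .
\]
For the trivial representation, $\dim L_1^G=1$.
\end{theorem}

\subsection{The Procesi sheaf is an orbifold vector bundle}

We say that a vector bundle on the smooth locus of an orbifold
{\bf extends} if its pullback to each orbifold chart extends to a
vector bundle on the chart.

\begin{proposition}\label{bundle}
The bundle on the smooth locus of $X_c$ defined by $H_ce$ extends.
\end{proposition}

We use a standard consequence of depth.

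\begin{claim}\label{depth}
Let $U$ be a regular scheme and $U_0=\{u=0\}$ a regular divisor. Let
$\Sigma\subset U$ be closed, with $\Sigma\cap U_0$ of codimension at
least $3$ in $U_0$. Let $F$ be a vector bundle on $U\setminus\Sigma$
whose restriction extends to a vector bundle on $U_0$. Then $F$ extends
to a vector bundle near $U_0$.
\end{claim}

\begin{proof}
Localize at a point of $U_0$, so that the restriction of $F$ is
trivial. Since $H^1(U_0\setminus\Sigma,\cO)=0$, multiplication by $u$
is surjective on $H^1(U\setminus\Sigma,F)$. This module is finitely
generated by Grothendieck's finiteness theorem for local cohomology, so
it is zero. Hence a basis of the restriction lifts to sections of $F$.
Their determinant vanishes on a divisor whose closure meets $U_0$ only
inside $\Sigma$. Such a divisor is empty.
\end{proof}

\noindent{\bf Proof of Proposition \ref{bundle}:}
Losev (\cite{Lo}, Sections 4 and 5), extending the method of
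Bezrukavnikov and Kaledin \cite{BK}, constructs a Procesi sheaf $\cP$
on every minimal model $Y$ of $V/G$. We need the following features of
his construction.

\begin{description}
\item[(a)] Reduce $Y$ modulo a large prime $p$. On the Frobenius twist
$Y_\F^{(1)}$ there is a filtered coherent sheaf of algebras $\cD$ with
$\operatorname{gr}\cD=\mathrm{Fr}_*\cO$. Its Rees sheaf is a
$\mathbb G_m$-equivariant flat family $\cD_\hbar$ over $\mathbb A^1$,
with fibres $\mathrm{Fr}_*\cO$ at $\hbar=0$ and $\cD$ at $\hbar=1$.
\item[(b)] After base change to the completion of the affine quotient
at its vertex, $\cD$ becomes $\mathcal End(\cE)$ on the smooth locus,
for a vector bundle $\cE$. The characteristic $p$ Procesi sheaf
$\cP_\F$ is $\mathbb G_m$-equivariant, and there it is a sum of direct
summands of $\cE$.
\item[(c)] The sheaf $\cP$ is obtained by lifting the bundle $\cP_\F$
on the smooth locus to a $p$-adic ring of integers, and passing to
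characteristic zero.
\item[(d)] For a suitable choice of $\cP$, its equivariant deformation
$\cP_\cc$ to $Y_\cc$ has as endomorphism algebra the universal algebra
$H_{0,\cc}$, and $e\cP_\cc=\cO$. In particular, its restriction to the
generic $X_c$ is $H_ce$.
\end{description}

Take $p$ so large that the orbifold charts of $Y$ have good reduction.
In each chart, the preimage of the singular locus has codimension at
least $4$. The bundle $\mathrm{Fr}_*\cO$ extends, because the Frobenius
morphism commutes with \'etale base change and is flat on a smooth
variety. By Claim \ref{depth} with $u=\hbar$, the bundle $\cD_\hbar$
extends near $\hbar=0$. The $\mathbb G_m$-action is contracting, so it
extends everywhere.

A reflexive module over a regular local ring is free if its
endomorphism ring is free (\cite{AG}, Theorem 4.4). So $\cE$ extends,
and hence so does $\cP_\F$. Apply Claim \ref{depth} again, with $u$ a
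$p$-adic uniformizer, and a third time with $u$ the coordinate on the
line $\C c\subset\cc$. Each time the contracting action spreads the
conclusion from a neighbourhood of the special fibre to the whole
family. We conclude that $\cP$ extends, and then that $H_ce$ extends.
$\blacksquare$

\subsection{The top power of the Poisson class}

We now prove Theorem \ref{dim}. Put $\cO=\widehat\cO_{T,0}$ and
$B=\cO\rtimes\Gamma$. The module $\widehat He$ is reflexive of rank
$|G|$. By Proposition \ref{bundle} it has the form
\[
\widehat He=\bigoplus_\rho L_\rho\otimes(\cO\otimes\rho)^\Gamma
\]
for some vector spaces $L_\rho$. Its endomorphism ring $\widehat H$ is
then Morita equivalent to a corner of $B$. This corner has finite
global dimension, because $H_c$ does.

Every $\rho$ occurs. Indeed, the $\widehat H$-module
$\Hom(\widehat He,(\cO\otimes\rho)^\Gamma)$ is maximal Cohen--Macaulay
and has finite projective dimension, so it is projective. Hence
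$(\cO\otimes\rho)^\Gamma$ is a summand of $\widehat He$.

Thus $\widehat H$ is Morita equivalent to $B$, its simple modules are
the $L_\rho$, and
\begin{equation}\label{rank}
\sum_\rho\dim\rho\cdot\dim L_\rho=|G| .
\end{equation}
Since $e\widehat He=\cO^\Gamma$, the idempotent $e$ has rank one on
$L_1$ and kills the other $L_\rho$. By \eqref{rank}, it remains to show
that $\dim L_\rho/\dim\rho$ does not depend on $\rho$.

The Koszul bimodule resolution of $H_c$ has length $2n$, and $G$ acts
trivially on $\Lambda^{2n}V$. This gives an isomorphism
\begin{equation}\label{CY}
HH^{2n}(H_c,N)\cong N/[H_c,N],
\end{equation}
natural in the bimodule $N$. Let $\theta\in HH^2(H_c,H_c)$ be the class
of the deformation $H_{t,c}$ in the direction $t$.

\begin{claim}\label{top}
Under \eqref{CY}, $\theta^n$ is a non-zero multiple of the class of $1$.
\end{claim}

\begin{proof}
Work over $\C[\cc]$, with $V$ in degree $1$ and the parameters in
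degree $2$. Then $\theta$ has degree $-2$. So $\theta^n$ is represented
by a map $\Lambda^{2n}V\to H_{0,\cc}$ with values in the degree zero
part $\C G$. Coboundaries have no component in this degree, so the
value can be computed at $c=0$. There $\theta$ is a constant
non-degenerate bivector, and $\theta^n$ is a non-zero constant
polyvector.
\end{proof}

Now complete at $x$ and transport $\theta$ to the continuous Hochschild
cohomology of $B$. We have
\[
HH^i(B)=\Big(\bigoplus_{\gamma\in\Gamma}HH^i(\cO,\cO\gamma)\Big)^\Gamma,
\qquad HH^i(\cO,\cO\gamma)=0\ \text{ for }\ i<\operatorname{codim}T^\gamma .
\]
As $\Gamma$ contains no reflections, only $\gamma=1$ contributes to
$HH^2$. Hence $\theta$ is an invariant bivector field, and
$\theta^n=f\,\partial_1\wedge\dots\wedge\partial_{2n}$ for some
$f\in\cO^\Gamma$.

The Koszul resolution of $B$ gives the analogue of \eqref{CY} for $B$.
It sends $\theta^n$ to the class of $f$, whose trace on the simple
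module indexed by $\rho$ is $f(0)\dim\rho$. On the other hand, Claim
\ref{top} gives a non-zero constant times $\dim L_\rho$ for the trace
on $L_\rho$.

Morita equivalence preserves $N/[\,\cdot\,,N]$ and the traces on simple
modules. The two versions of \eqref{CY} differ by a natural
automorphism of this functor, that is, by a unit of the centre
$\cO^\Gamma$. Such a unit acts by the same scalar on all simple
modules. Therefore $\dim L_\rho$ is proportional to $\dim\rho$, which
proves Theorem \ref{dim}. $\blacksquare$

\subsection{A lower bound for the dimension of a module}

\begin{corollary}\label{test}
The dimension of every simple $H_c$-module divides $|G|$. For each
$x\in X_c$ there is a graded $G$-equivariant quotient
$R=\C\oplus R_1\oplus R_2\oplus\cdots$ of $S(V)$ such that:
\begin{description}
\item[(i)] $\dim R=|G|/|\Gamma|$, and every simple module at $x$ has at
least this dimension;
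\item[(ii)] $R^G=\C$;
\item[(iii)] every reflection has trace zero on $R$.
\end{description}
If $G$ is a complex reflection group of rank $n\geq2$, then $R_1$ is
$\h$, $\h^*$ or $V$, and $R_2\neq0$. In particular $\dim R\geq n+2$.
\end{corollary}

\begin{proof}
The invariant vector generates $L_1$. Let $R$ be the associated graded
module for the resulting filtration. The divisibility, (i) and (ii)
follow from Theorem \ref{dim}.

Take the trace of \eqref{rel} on $L_1$ and contract with $\omega^{-1}$.
This gives $\sum_sc(s)\tr(s|L_1)=0$. There are only finitely many
characters of dimension at most $|G|$, and $c$ is generic. This proves
(iii).

Finally, the trace of a reflection on $\h$ or $\h^*$ has non-negative
real part. So (iii) forces $R\neq\C\oplus R_1$.
\end{proof}

\section{Groups without orbifold resolutions}\label{s5}

In this section we prove the direct statement of Theorem \ref{main}. A
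representation of $G$ is {\bf rigid} if
$\sum_sc(s)\omega_s(u,v)s$ acts on it by zero for all $c,u,v$. It is
then an $H_c$-module on which $V$ acts by zero. Such modules were
studied by Bellamy and Thiel \cite{BT}, and used for the smooth problem
in \cite{BST1}.

\subsection{Dihedral groups}

The negative part of the next statement overlaps with \cite{BBF}.

\begin{proposition}\label{dihedral}
The dihedral group $I_2(m)$, $m\geq3$, has an orbifold resolution if
and only if $m=3,4,6$. For $m\geq4$, a constant weight never defines one.
\end{proposition}

\begin{proof}
We have $I_2(3)=S_3$ and $I_2(4)=\Z/2\wr S_2$. For
$I_2(6)=S_3\times\{\pm1\}$, apply Lemma \ref{exist} to the quotient of
the resolution of $V/S_3$ by $\pm1$.

Let $m=5$ or $m\geq7$, and $\zeta=e^{2\pi i/m}$. Number the reflections
so that $s_k$ has off-diagonal entries $\zeta^{\pm k}$ on $\h$. The
entries of $\omega_{s_k}$ are combinations of $1$ and $\zeta^{\pm k}$.
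Consider the two-dimensional representation in which $s_k$ has
off-diagonal entries $\zeta^{\pm2k}$. For $j=1,2,3$, the sum of
$\zeta^{jk}$ over each class of reflections vanishes. So this
representation is rigid. Its dimension is less than $4$, and Corollary
\ref{test} excludes an orbifold resolution.

Finally, let $m=4$ or $6$, and suppose that a constant weight defines
an orbifold resolution $Y$. Then $I_2(2m)/I_2(m)$ acts on $Y$. The
quotient $Z$ is a symplectic orbifold, crepant over $V/I_2(2m)$. By
Corollary \ref{test}, the local groups of $Y$ have order at most
$2m/4\leq3$. So those of $Z$ have order at most $6$. A reflection group
of such order is $S_3$ or a product of cyclic subgroups of $SL_2(\C)$.
Lemma \ref{exist} now gives an orbifold resolution for $I_2(2m)$, which
we have just excluded.
\end{proof}

\subsection{Seven groups of rank three and four}

We use the Shephard--Todd notation, and Cohen's notation \cite{Co} for
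the quaternionic groups. For the structure of $G_{25}$, $G_{26}$ and
$G_{31}$, see \cite{LT}.

\begin{proposition}\label{seven}
None of $W(D_4)$, $W(F_4)$, $G_{25}$, $G_{31}$, $G(3,3,3)$, $W(Q)$ and
$G_{26}$ has an orbifold resolution.
\end{proposition}

\noindent{\bf Proof:} In each case we assume that one exists, and take
$c$ generic.

\medskip\noindent{\bf The first four groups.}
Here the reflections split into {\bf frames}: sets of $n$ conjugate
reflections with mutually orthogonal roots. There is a quotient
$\overline G$ of $G$ in which the members of a frame become equal. It
has an irreducible representation $\lambda$ whose character vanishes on
all reflections:
\[
\begin{array}{c|cccc}
G & W(D_4) & W(F_4) & G_{25} & G_{31}\\ \hline
n & 4&4&3&4\\
\text{frames} & 3 & 3+3 & 4+4 & 15\\
\overline G & S_3 & S_3\times S_3 & A_4 & S_6\\
\dim\lambda & 2&4&3&16
\end{array}
\]
The forms $\omega_s$ in a frame add up to $\omega$. So
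$\sum_sc(s)\omega_s(u,v)s$ acts on $\lambda$ as
$\frac1n\omega(u,v)\sum_sc(s)s$. This is a scalar of trace zero, hence
$\lambda$ is rigid. In the first three cases $\dim\lambda<n+2$,
contrary to Corollary \ref{test}.

For $G_{31}$, the kernel of the map to $S_6$ is $4\circ2^{1+4}$. It
acts on $\mathfrak{sl}(\h)$ by $15$ distinct characters, which are
permuted transitively. So $\mathfrak{sl}(\h)$ is irreducible. Then
$\h\otimes\h$ has just two constituents, and $S^2\h$ is irreducible of
dimension $10$.

Let $R$ be as in Corollary \ref{test}. If $R_1=V$, then
$\dim R\geq1+8+10$. Otherwise $R_2=S^2R_1$, and a reflection has trace
$1+2+4=7$ on $R_{\leq2}$. In that case $\dim R\geq15+7$. Both bounds
exceed $16$.

\medskip\noindent{\bf The group $G(3,3,3)$.}
Let $p_s$ be the restriction of $P_s$ to $\h$, so that $s=1-2p_s$.
There are nine reflections, and $\tr(p_sp_{s'})=1/4$ for $s\neq s'$.
Hence the $p_s$ form a basis of $\End\h$. Testing on this basis gives
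\[
\sum_sp_s=3,\qquad\sum_s\tr(p_sb)\,p_s=\tfrac34(\tr b+b).
\]
Therefore $\sum_s\tr(p_sb)\,s$ acts on $\h$ as $\frac32(\tr b-b)$. It
acts on $\Lambda^2\h$ as $-\frac32$ times the derivation induced by $b$.

On $\h\oplus\Lambda^2\h$, let $y\in\h$ act by exterior multiplication
$\h\to\Lambda^2\h$, and let $\xi\in\h^*$ act by contraction
$\Lambda^2\h\to\h$. Both act by zero on the other summand. Then
$[y,y']=[\xi,\xi']=0$, and $[\xi,y]=\frac23\sum_s\tr(p_sb)\,s$ for
$b=y\otimes\xi$. After rescaling, this is an $H_c$-module of dimension
$6$.

However, $\dim R\geq7$. This is clear if $R_1=V$. Otherwise the scalar
$e^{2\pi i/3}\in[G,G]$ acts on $R_2\neq0$ by a non-trivial cube root of
unity, so $3$ divides $\dim R_2$.

\medskip\noindent{\bf The group $W(Q)$.}
This subgroup of $Sp_6(\C)$ has order $12096=2^6\cdot3^3\cdot7$. It
contains $-1$, acts irreducibly over $\C$, and has $63$ reflections
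$s=1-2P_s$ \cite{Co}. Its maximal parabolic subgroups have types
$G(4,2,2)$ and $G(3,3,2)$ \cite{BST2}. We construct a simple module of
dimension $20$. Since $20$ does not divide $12096$, this contradicts
Corollary \ref{test}.

First we check that the $63$ quaternionic root lines form a $3$-design
(compare \cite{Ho}). Let $s$ lie in $\alpha$ parabolic subgroups of the
first type and $\beta$ of the second. For $s'\ne s$, the number
$\frac12\tr(P_sP_{s'})$ takes the values $0,\frac12,\frac14$ with
multiplicities $\alpha,4\alpha,2\beta$. So $5\alpha+2\beta=62$. Since
$\sum P_{s'}=21$, we also have $1+2\alpha+\beta/2=21$. Thus $\alpha=6$
and $\beta=16$, and the mean of $(\frac12\tr P_sP_{s'})^3$ over all
pairs is $1/14$.

Let $P$ be the projection onto a uniformly random line in $\mathbb H^3$.
Its diagonal entries have the Dirichlet distribution with parameters
$(2,2,2)$, so the same mean for random lines is
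$\frac{2\cdot3\cdot4}{6\cdot7\cdot8}=1/14$. The difference of the two
means is the squared distance between the averages of
$P_s^{\otimes3}$ and $P^{\otimes3}$. Hence these averages coincide.

Let $J$ be the space of $\omega$-self-adjoint endomorphisms of $V$. It
is the complexification of the space of quaternionic Hermitian
$3\times3$ matrices. Write $A\circ B=\frac12(AB+BA)$ and
$A_0=A-\frac16\tr A$. Let $J_0$ be the traceless part, of dimension
$14$. Computing the Dirichlet moments for diagonal matrices and
polarizing, we get for $B\in J$ and $A\in J_0$
\begin{align*}
\sum_s\tr(P_sB)\,P_s&=6\tr B+6B,\\
\sum_s\tr(P_sB)\tr(P_sA)\,P_s&=\tfrac32\tr(B)\,A+\tfrac32\tr(AB)+3A\circ B.
\end{align*}
Also $sAs=A-4P_s\circ A+2\tr(P_sA)P_s$. So
$\kappa(B)=\sum_s\tr(P_sB)\,s$ acts by
\begin{equation}\label{kappa}
\kappa(B)w=(9\tr B-12B)w\quad(w\in V),\qquad
\kappa(B)A=-18(A\circ B)_0\quad(A\in J_0).
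\end{equation}

For $u,v\in V$, define $B_{u,v}\in J$ by
$B_{u,v}w=\frac12(\omega(u,w)v-\omega(v,w)u)$. Then
$\tr(P_sB_{u,v})=\omega_s(u,v)$. Let $u$ act on $V\oplus J_0$ by
\[
T_uw=(B_{u,w})_0,\qquad T_uA=Au .
\]
With $B=B_{u,v}$, substitution gives
\[
[T_u,T_v]w=(-\tr B+\tfrac43B)w,\qquad[T_u,T_v]A=2(A\circ B)_0 .
\]
By \eqref{kappa}, $[T_u,T_v]=-\frac19\kappa(B_{u,v})$. After rescaling,
$V\oplus J_0$ is an $H_c$-module. A non-zero submodule is stable under
$-1\in G$ and under the $T_u$, so it meets $V$. It then contains $V$,
and hence $J_0$. Thus the module is simple.

\medskip\noindent{\bf The group $G_{26}$.}
Here we use graded characters, in the spirit of \cite{B1}. The maximal
parabolic subgroups are $G_4$, $G(3,1,2)$ and $\Z/2\times\Z/3$. All
have smooth resolutions (for $G_4$, see \cite{B1}). By Lemma
\ref{local} and Corollary \ref{same}, $Y$ is singular only over the
vertex. The fixed loci of the local groups then give compact symplectic
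orbifolds, on which $\C^*$ rescales the symplectic form. As $\C^*$ acts
trivially on cohomology, they are points. So $Y$ and $X_c$ have
isolated singularities.

We have $G_{26}=\{\pm1\}\times(N\rtimes G_4)$, where $N$ is a
Heisenberg group of order $27$ and $G_4\cong SL_2(\F_3)$. By Clifford
theory, the irreducible representations of $N\rtimes G_4$ are $\psi$,
$\h\otimes\psi$ and $\h^*\otimes\psi$ for $\psi$ an irreducible
representation of $G_4$, together with three induced representations of
dimension $8$. On the last three, a reflection of order $3$ has trace
of absolute value $2$. Its trace on $\psi$ vanishes only for the
three-dimensional representation $\psi_3$, which we extend trivially to
$-1$.

A reflection of order $2$ acts trivially on $\psi_3$ and has trace $1$
on $\h$. So exactly two irreducible representations of $G_{26}$ have
normalized trace $0$ on the reflections of order $3$ and $\frac13$ on
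those of order $2$. They are $\varphi=\h\otimes\psi_3$ and its dual
$\varphi^*$.

We recall some facts from \cite{Go}. The Verma module
$\Delta(\mu)=H_c\otimes_{S(\h)\rtimes G}\mu$ is graded by $\deg\h^*=1$.
Its fibre over the origin of $\h/G\times\h^*/G$ has a simple head
$L(\mu)$. The $L(\mu)$ are distinct, and they are all the simple modules
over the origin. The Euler element is central in $H_c$. It acts on
$L(\mu)$ by $\sum_s\epsilon_sc(s)\tr(s|\mu)/\dim\mu$, with non-zero
constants $\epsilon_s$.

Let $x$ be the support of $L=L(\varphi)$. As $c$ is generic, the only
other possible simple module at $x$ is $L(\varphi^*)$. By Theorem
\ref{dim}, the local group $\Gamma$ is $1$ or $\{\pm1\}$.

If $\mu$ occurs in the cohomology of the Koszul complex
$L\otimes\Lambda^\bullet\h^*$, then $\Ext^\bullet(\Delta(\mu),L)\neq0$,
so $L(\mu)$ is supported at $x$. The graded character of $L$ therefore
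satisfies
\begin{equation}\label{char}
\chi_L(g,q)\,\det(1-qg|\h^*)=f_1(q)\,\varphi(g)+f_2(q)\,\varphi^*(g).
\end{equation}
The action of the scalars of order $6$ in $G_{26}$ shows that
$f_1\in\Z[q^6]$ and $f_2\in q^2\Z[q^6]$. Taking $g=1$, we see that
$(1-q)^3$ divides $f_1+f_2$.

If $\Gamma=1$, then $f_2=0$, and $(1-q^6)^3$ divides $f_1$. So $\dim L$
is a multiple of $9\cdot6^3=1944$. This exceeds $|G_{26}|=1296$.

Let $\Gamma=\{\pm1\}$. Put $b=f_2(1)=-f_1(1)$. From
$f_1'(1)+f_2'(1)=0$ we get $2b\equiv0\pmod6$. The Koszul resolution of
$L$ and \eqref{char} give
\[
\sum_i(-1)^i\dim\Ext^i_{H_c}(L,L)
=\frac1{|G|}\sum_g\big|\chi_L(g,1)\det(1-g|\h^*)\big|^2=2b^2 .
\]
By the Morita equivalence of Theorem \ref{dim}, the left side equals
$\dim\Lambda^{\rm even}\C^6=32$. So $b=\pm4$, while $3$ divides $b$.
This contradiction finishes the proof of Proposition \ref{seven}.
$\blacksquare$

\subsection{Reduction to the preceding cases}

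\begin{proposition}\label{fujiki}
Let $n\geq3$ and $A\neq1$, and suppose that every element of $A$ has a
fixed point on $S$. Then $Z_n(S,A)$ has an orbifold resolution if and
only if $n=3$ and $A$ has exponent $2$.
\end{proposition}

\begin{proof}
One direction follows from Claim \ref{exp2}. For the other, let $q\in S$
be fixed by $a\neq1$. Its stabilizer is an abelian subgroup of
$SL_2(\C)$, so it is cyclic, of some order $m\geq2$. The local group at
$(q,\dots,q)$ is $G(m,m,n)$, and it has an orbifold resolution by Lemma
\ref{local}.

All reflections in $G(m,m,n)$ are conjugate. So the parabolic subgroup
$I_2(m)$ receives a constant weight, and $m\leq3$ by Proposition
\ref{dihedral}. If $m=3$, there is a parabolic subgroup $G(3,3,3)$. If
$m=2$ and $n\geq4$, there is a parabolic subgroup $W(D_4)$. Proposition
\ref{seven} excludes both. Hence $m=2$ and $n=3$.
\end{proof}

\begin{remark}
The proposition applies to a K3 surface $S$. The minimal models of
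$Z_n(S,A)$ are then among the Fujiki varieties of Menet \cite{Me}, who
constructed the six-dimensional orbifolds with $A$ of exponent $2$.
Series (iii) is their local analogue. The proposition shows that for
$n\geq3$ and $A\ne1$ this construction yields no other orbifolds.
\end{remark}

We can now prove Theorem \ref{main}. Let $Y\to V/G$ be an orbifold
resolution, and let $Y^0$ be its normalization in the function field of
$V/G^0$. The map $V/G^0\to V/G$ is \'etale outside codimension $4$. As
in \cite{V}, semismallness implies that $Y^0\to Y$ is \'etale in
codimension one. So $Y^0$ is an orbifold resolution of $V/G^0$. Each
factor is a parabolic subgroup of $G^0$. By Lemma \ref{local}, we may
assume that $G$ is an irreducible reflection group. Dimension $2$ is
case (ii), so let $\dim V\geq6$.

By Cohen's classification \cite{Co}, $G$ is a symmetric group, a group
$G_n(K,H)$, one of $G_{23},\dots,G_{37}$, or one of seven quaternionic
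groups. The groups $G(m,p,n)$ are the $G_n(K,H)$ with $K$ cyclic.

Let $G=G_n(K,H)$ with $H\neq K$, and let $S$ be the minimal resolution
of $\C^2/H$. Each element of $K/H$ preserves the fibre of $S$ over $0$.
This fibre is a point or a tree of rational curves, so the element has
a fixed point. A minimal model of $Z_n(S,K/H)$ is a minimal model of
$V/G$, hence an orbifold by Corollary \ref{same}. Proposition
\ref{fujiki} shows that $n=3$ and that $K/H$ has exponent $2$. This is
case (iii), unless $H=1$, when $G=S_4$.

Each exceptional group is excluded by Lemma \ref{local} and
Propositions \ref{dihedral} and \ref{seven}, using the parabolic
subgroup shown below. The parabolic subgroups are tabulated in
\cite{OT}, Appendix C, and in \cite{BST2}.
\[
\begin{array}{l|l}
G&\text{parabolic subgroup}\\ \hline
G_{25},\ G_{26},\ G_{28}=W(F_4),\ G_{31},\ W(Q)&G\text{ itself}\\
G_{23},\ G_{27},\ G_{30},\ W(R),\ W(T)&I_2(5)\\
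G_{24},\ G_{29}&I_2(4),\text{ with constant weight}\\
G_{32}&G_{25}\\
G_{33},\ G_{34},\ G_{35},\ G_{36},\ G_{37}&W(D_4)\\
W(S_1),\ W(S_2),\ W(S_3),\ W(U)&G(3,3,3)
\end{array}
\]
In the third row the weight is constant because $G_{24}$ and $G_{29}$
each have a single class of reflections. This completes the proof of
Theorem \ref{main}. $\blacksquare$

\end{document}
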